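\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On a necessary and sufficient condition for real spectrum in singular non-self-adjoint periodic eigenproblems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the periodic operator $u\mapsto i(fu')'+iu'$ has real spectrum, for a class of measurable coefficients which contains every real Lipschitz $f$ having a zero. In particular, the spectrum is real and algebraically simple whenever $f$ is odd, and whenever $f$ is antiperiodic, regardless of the size of $f$ and of the number and order of its zeros. This extends a theorem of Boulton, Levitin and Marletta. For piecewise $C^1$ coefficients, the spectrum is real if and only if the problems on $\{f>0\}$ and $\{f<0\}$ are isospectral. For Lipschitz coefficients this equivalence is false, and the correct condition is that two spectral determinants have the same even part.
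\end{abstract}

\section{The class of problems}\label{s:1}

The subject of this paper is the eigenvalue problem
\be\label{eq:1}
Lu:=i\frac{d}{dx}\left(f(x)\frac{du}{dx}\right)+i\frac{du}{dx}=\lambda u
\ee
on $\T=\R/2\pi\Zz$, where $f$ is real, measurable and $2\pi$-periodic. The parameter $\varepsilon$ which usually multiplies $f$ has been absorbed into it. We regard $L$ as an operator in $L^2(\T)$ with domain
\be\label{eq:dom}
\mathcal D=\{u\in AC(\T):\ v:=fu'+u\in H^1(\T)\},\qquad Lu=iv'.
\ee
Call $f$ \emph{admissible} if it vanishes on a non-empty closed $2\pi$-periodic set $Z$ such that, on each component $I=(a,b)$ of $\R\setminus Z$,
\begin{itemize}
\item[(A1)] either $f>0$ a.e.\ or $f<0$ a.e., and $1/f\in L^1_{\rm loc}(I)$;
\item[(A2)] $\int_I dx/|f|$ diverges both at $a$ and at $b$.
\end{itemize}
We call these components the positive and negative \emph{humps} of $f$. There may be infinitely many in a period, and $Z$ may have positive measure. The set $Z$ is determined by $f$: it consists of the points near which $1/f$ is not integrable. Every Lipschitz $f$ having a zero is admissible. So is every continuous $f$ which has zeros and is differentiable at them.

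For $f=\varepsilon\sin x$, equation \eqref{eq:1} was derived in \cite{BOS} for a liquid film in a rotating cylinder. In that case, with $0<\varepsilon<2$, Davies \cite{Dav} proved that the spectrum is discrete, and Weir \cite{W1,W2} proved that it is real and found its asymptotics; see also \cite{CKP}. Boulton, Levitin and Marletta \cite{BLM} showed that the eigenvalues are real if $f$ has \emph{both} symmetries
\be\label{eq:sym}
f(-x)=-f(x),\qquad f(x+\pi)=-f(x),
\ee
is positive on $(0,\pi)$, is continuous and piecewise differentiable, is twice differentiable at $0$ and $\pi$, and satisfies $0<f'(0)<2$. They proved compactness of the resolvent in \cite{BLM2}. Boulton, Marletta and Rule \cite{BMR} assumed $f(x)=f'(0)x+O(x^{1+\delta})$ in place of the second derivatives, and showed that there are infinitely many eigenvalues, all algebraically simple. These are the most general earlier results known to us. Under their hypotheses \eqref{eq:dom} is the domain used there; compare Lemma~\ref{l:K} with \cite[Section~2]{BMR}.

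Our aim is to replace these sufficient conditions by an exact one. Let $\Sigma_+$ and $\Sigma_-$ be the combined spectra of the problems \eqref{eq:hump} below on the positive and on the negative humps in one period, counted with repetitions. Let $2c$ be the measure of $Z$ in one period, and put
\be\label{eq:PQ}
P(z)=e^{cz}\prod_{\mu\in\Sigma_+}\Big(1+\frac z\mu\Big),\qquad
Q(z)=e^{cz}\prod_{\mu\in\Sigma_-}\Big(1+\frac z\mu\Big).
\ee
We prove the following.
\begin{itemize}
\item For every admissible $f$ the resolvent is compact, all real eigenvalues are algebraically simple, and \emph{the spectrum is real if and only if $P-Q$ is an odd function} (Theorems~\ref{t:spec} and~\ref{t:crit}).
\item \emph{Either one} of the symmetries \eqref{eq:sym} makes the spectrum real, with no further assumption on an admissible $f$ (Theorem~\ref{t:sym}).
\item If $f$ is also continuous and piecewise $C^1$, the spectrum is real if and only if $\Sigma_+=\Sigma_-$ (Theorem~\ref{t:iso}). This fails for some Lipschitz $f$ (Theorem~\ref{t:counter}).
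\item For odd $f$ which is positive on $(0,\pi)$ and satisfies (A1) there, (A2) is necessary as well as sufficient for real spectrum (Theorem~\ref{t:osgood}).
\end{itemize}

Several ideas are borrowed. Comparing the moduli of a canonical product at $z$ and $-z$ is the method of \cite{BLM}, and is a form of the Hermite--Biehler argument. The phase of this product was used in \cite{BMR}. Formula \eqref{eq:K} occurs in an equivalent form in \cite{CKP,BMR}, and $L$ was factorised for the sine in \cite{CS}. Theorem~\ref{t:hump} belongs in essence to Krein's theory of strings \cite{KK}, but we prove it directly. Standard facts on entire functions can be found in \cite{Lev}.

Section~\ref{s:2} treats an explicit example, Section~\ref{s:3} the general case, and Section~\ref{s:4} the sharpness of the hypotheses. Appendix~\ref{s:A} contains estimates for large values of the spectral parameter. Appendix~\ref{s:B}, which depends only on the present section, deals with the operator.

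We now fix notation. With $z=-i\lambda$, equation \eqref{eq:1} becomes
\be\label{eq:sys}
fu'=v-u,\qquad v'=zu .
\ee
The substitution $(f(x),u(x),v(x),z)\mapsto(-f(-x),u(-x),v(-x),-z)$ preserves \eqref{eq:sys} and turns negative humps into positive ones. The \emph{entry} $e$ of a hump is its left end if it is positive and its right end if it is negative. The other end $e^*$ is the \emph{exit}. The spectrum $\Sigma_I$ of a hump $I$ is the set of $\mu\in\C$ for which the problem
\be\label{eq:hump}
-(\operatorname{sgn}f)(fu'+u)'=\mu u\ \text{ on }I,\qquad u\text{ bounded},\qquad \lim_{x\to e^*}u(x)=0
\ee
has a non-zero solution.

On $I$ let $w=\exp\int dx/f$. By (A2), $w$ increases from $0$ at the entry to $\infty$ at the exit. The first equation in \eqref{eq:sys} reads $(wu)'=w'v$. For continuous $v$ we accordingly define
\be\label{eq:K}
Kv=v\ \text{ on }Z,\qquad Kv(x)=\frac1{w(x)}\int_e^x v(s)w'(s)\,ds\ \text{ on each hump}.
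\ee
Thus $Kv(x)$ is an average of $v$ between $e$ and $x$. Similarly, if $f>0$ and $1/f$ is integrable on $[x,y]$, then every solution of \eqref{eq:sys} satisfies
\be\label{eq:av}
u(y)=\frac{w(x)}{w(y)}u(x)+\frac1{w(y)}\int_x^y vw' .
\ee
This is an average of $u(x)$ and of values of $v$, so Gronwall's inequality gives
\be\label{eq:gron}
\max(|u(y)|,|v(y)|)\le e^{|z|(y-x)}\max(|u(x)|,|v(x)|).
\ee

\section{A piecewise quadratic example}\label{s:2}

Take $\ell_\pm,\nu_\pm>0$ with $\ell_++\ell_-=2\pi$, and let
\be\label{eq:quad}
f(x)=\frac{x(\ell_\pm-|x|)}{\nu_\pm\ell_\pm}\qquad\text{for }0\le\pm x\le\ell_\pm .
\ee
On the positive hump put $s=x/\ell_+$ and drop the subscripts. Then \eqref{eq:1} is the hypergeometric equation
\[
s(1-s)u_{ss}+(1+\nu-2s)u_s-\nu\ell z\,u=0 .
\]
Its bounded solution with $u(0)=1$ is ${}_2F_1(\frac12+\sigma,\frac12-\sigma;1+\nu;s)$, where $\sigma^2=\frac14-\nu\ell z$. By Gauss's formula, its value at the exit is
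\be\label{eq:gauss}
P(z)=\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(\nu+\frac12+\sigma)\Gamma(\nu+\frac12-\sigma)} .
\ee
Hence $\Sigma_+=\{(n+\nu)(n+\nu+1)/(\nu\ell):n\ge0\}$. The same formulae with $\nu_-,\ell_-$ give $Q$ and $\Sigma_-$. The periodicity condition is $P(z)=Q(-z)$; see Theorem~\ref{t:spec}.

\begin{theorem}
For the coefficient \eqref{eq:quad}, all eigenvalues are real if and only if $\ell_+=\ell_-$ and $\nu_+=\nu_-$.
\end{theorem}

\begin{proof}
The functions $P$ and $Q$ have order $1/2$, so they equal the products \eqref{eq:PQ} with $c=0$. If $P=Q$, comparing factors gives $|P(z)|\ne|Q(-z)|$ for $\Re z\neq0$.

Conversely, $P(z)-Q(-z)$ is a real entire function of order less than $1$ with a simple zero at $0$. If all its zeros are imaginary, it is odd by Hadamard's theorem, and then $P-Q$ is odd. The reflection formula and Stirling's formula, applied to \eqref{eq:gauss}, show that $P(-t)$ and $Q(-t)$ tend to $0$ as $t\to+\infty$. So $P-Q$ tends to $0$ in both real directions, and it vanishes by the Phragm\'en--Lindel\"of principle. Finally, $P'(0)=\ell$ and $\min\Sigma_+=(1+\nu)/\ell$ determine $\ell$ and $\nu$.
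\end{proof}

\section{Results for general coefficients}\label{s:3}

In this section $f$ is admissible. We first study a single hump $I$. Put $k(s,x)=1-\exp(-\int_s^x 1/|f|)$ and
\be\label{eq:E}
E_I(z)=1+\sum_{n\ge1}z^n\int_{\substack{x_1<\dots<x_n\\ x_j\in I}}\ \prod_{j=1}^{n-1}k(x_j,x_{j+1})\,dx_1\cdots dx_n .
\ee
The coefficient of $z^n$ lies in $(0,|I|^n/n!]$, and $E_I'(0)=|I|$. Observe that $E_I$ \emph{is unchanged if $f|_I$ is translated, reflected, or multiplied by $-1$}.

\begin{theorem}\label{t:hump}
{\rm(a)} The solutions of \eqref{eq:sys} on $I$ with $u$ bounded extend continuously to $\bar I$ and satisfy $u=Kv$. There is exactly one for each value of $v(e)$, and
\[
v(e^*)=E_I(\pm z)\,v(e),
\]
where $\pm$ is the sign of the hump.

{\rm(b)} $\Sigma_I$ is an infinite subset of $(0,\infty)$, and
\[
E_I(z)=\prod_{\mu\in\Sigma_I}\Big(1+\frac z\mu\Big),\qquad \sum_{\mu\in\Sigma_I}\frac1\mu=|I| .
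\]
\end{theorem}

\begin{proof}
We may assume that $I=(a,b)$ is positive. If $u$ is bounded, then $v$ is Lipschitz. Letting $x\to a$ in \eqref{eq:av} gives $u=Kv$, so $u-v\to0$ at both ends by Lemma~\ref{l:K}. An integration by parts gives
\[
u(x)=v(a)+z\int_a^x k(s,x)u(s)\,ds,\qquad v(x)=v(a)+z\int_a^xu .
\]
Conversely, these equations imply \eqref{eq:sys}. The first is a Volterra equation with bounded kernel, and its Neumann series gives (a). From now on let $v(a)=1$. Then $u(x,z)$ is entire in $z$, is bounded by $e^{|z||I|}$, and tends to $E_I(z)$ as $x\to b$. The convergence is locally uniform in $z$ by Vitali's theorem. The zero set of $E_I$ is $-\Sigma_I$.

\emph{The zeros are negative.} We have $(wfu')'=zwu$, and $wfu'=w(v-u)$ vanishes at $a$. If $u(x,z)=0$ for some $x\in I$, it follows that
\[
z\int_a^xw|u|^2+\int_a^xwf|u'|^2=0,
\]
so $z\le0$. By Hurwitz's theorem and $E_I(0)=1$, all zeros of $E_I$ are negative.

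\emph{The zeros are simple.} Let a dot denote $\partial/\partial z$. Differentiation in $x$ shows that
\be\label{eq:wr}
w(\dot vu-v\dot u)(x)=\int_a^xwu^2 .
\ee
Suppose $z<0$ is a multiple zero. Put $U=(u,\dot u)$, $V=(v,\dot v)$ and $m(x)=\sup_{[x,b)}|U|$. Since $V(b)=0$, we have $|V|\le C(b-x)m(x)$ on $[x,b)$. Formula \eqref{eq:av} holds for $U,V$. Hence, if $x$ is close to $b$ and $w(y)=4w(x)$, then
\[
m(y)\le\big(\tfrac14+C(b-x)\big)m(x)\le\tfrac13m(x).
\]
Iterating gives $wm^2\to0$ at $b$. So the left side of \eqref{eq:wr} tends to $0$, which is impossible as $u$ is real and non-zero.

\emph{There is no exponential factor.} For $z=t>0$ we have $u\ge1$, so $v$ increases and $u=Kv\le v$. The ratio $r=u/v\in(0,1]$ satisfies
\be\label{eq:ric}
r'=\frac{1-r}f-tr^2,\qquad \log E_I(t)=t\int_Ir .
\ee
Thus $t\int_Jr^2\le1+\int_J1/f$ for each compact interval $J\subset I$. As $r\le1$, we obtain $t^{-1}\log E_I(t)\to0$ as $t\to\infty$. On the other hand, Hadamard's theorem gives $E_I(z)=e^{|I|z}\prod(1+z/\mu)e^{-z/\mu}$. So $E_I'(t)/E_I(t)$ decreases to $|I|-\sum1/\mu$, and this limit must be $0$. The product is infinite because \eqref{eq:E} is not a polynomial.
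\end{proof}

In particular the products in \eqref{eq:PQ} converge, and $e^{-cz}P(z)$, $e^{-cz}Q(z)$ have exponential type zero. To join the humps together, define for $x\le y$ in $Z$
\[
P_{xy}(z)=e^{z|Z\cap[x,y]|/2}\prod_{I\subset(x,y)\text{ positive}}E_I(z).
\]
Define $Q_{xy}$ in the same way from the negative humps. For $y=x+2\pi$ these functions are $P$ and $Q$.

\begin{lemma}\label{l:transfer}
Let $\alpha<\beta$ lie in $Z$, and let $v\in C^1[\alpha,\beta]$ satisfy $v'=zKv$. Then
\[
Q_{\alpha\beta}(-z)\,v(\beta)=P_{\alpha\beta}(z)\,v(\alpha).
\]
\end{lemma}

\begin{proof}
For $x\in Z\cap[\alpha,\beta]$ put $F(x)=Q_{\alpha x}(-z)P_{x\beta}(z)v(x)$. For $x<y$,
\[
F(y)-F(x)=Q_{\alpha x}(-z)P_{y\beta}(z)\big[Q_{xy}(-z)v(y)-P_{xy}(z)v(x)\big].
\]
If $(x,y)$ is a hump, the bracket vanishes by Theorem~\ref{t:hump}(a). In general put $h=y-x$. On $[x,y]$ we have $Kv=v(x)+O(h)$, so $v(y)=(1+zh)v(x)+O(h^2)$. Also $P_{xy}(z)=1+pz+O(h^2)$ and $Q_{xy}(-z)=1-qz+O(h^2)$, where $p,q\ge0$ and $p+q=h$. Hence $F(y)-F(x)=O(h^2)$, uniformly in $x,y$.

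Divide $[\alpha,\beta]$ into finitely many closed intervals of length at most $\delta$. Mark the first and last point of $Z$ in each interval that meets $Z$. Two consecutive marked points are either the ends of a hump or at most $\delta$ apart. Summing gives $F(\beta)-F(\alpha)=O(\delta)$, and $\delta$ is arbitrary.
\end{proof}

\begin{theorem}\label{t:spec}
The operator $L$ has compact resolvent. Its eigenvalues are the numbers $\lambda=iz$ for which
\[
D(z):=P(z)-Q(-z)=0 .
\]
Every real eigenvalue is algebraically simple.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:K}, eigenfunctions correspond to non-zero periodic solutions of $v'=zKv$. A solution which vanishes on $Z$ vanishes everywhere, by Theorem~\ref{t:hump}(a). For a periodic solution Lemma~\ref{l:transfer} gives $D(z)v(\alpha)=0$ for all $\alpha\in Z$. So $D(z)=0$ at every eigenvalue. Since $D'(0)=2\pi$, not every $\lambda$ is an eigenvalue, and the resolvent is compact by Lemma~\ref{l:res}.

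Fix $\alpha\in Z$ and suppose $Q(-z)\ne0$. By Lemma~\ref{l:transfer}, a solution on $[\alpha,\alpha+2\pi]$ with $v(\alpha)=0$ vanishes at all points of $Z$, and hence identically. The operator $v\mapsto\int_\alpha^xKv$ is compact on $C[\alpha,\alpha+2\pi]$. By the Fredholm alternative there is a unique solution $v(\cdot,z)$ with $v(\alpha,z)=1$, and it is analytic in $z$. Moreover
\[
v(\alpha+2\pi,z)=M(z):=P(z)/Q(-z).
\]
Now $P(z)$ has only negative zeros and $Q(-z)$ only positive ones. So at a zero of $D$ we have $Q(-z)\ne0$ and $M(z)=1$, and $iz$ is an eigenvalue of geometric multiplicity one.

An associated function would give a periodic $y$ with $y'-zKy=Kv$. The derivative $\dot v$ solves the same equation, with $\dot v(\alpha)=0$. Hence $y=\dot v+y(\alpha)v$, and periodicity forces $M'(z)=0$. This is impossible for real $\lambda$, because then
\[
\Re\frac{M'(z)}{M(z)}=2c+\sum_{\mu\in\Sigma_+}\frac{\mu}{\mu^2+\lambda^2}+\sum_{\mu\in\Sigma_-}\frac{\mu}{\mu^2+\lambda^2}>0 .\qedhere
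\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:crit}
For every admissible $f$, the spectrum of $L$ is real if and only if $P-Q$ is odd.
\end{theorem}

\begin{proof}
Since $D(z)+D(-z)=(P-Q)(z)+(P-Q)(-z)$, the function $P-Q$ is odd exactly when $D$ is odd.

Suppose that this is so. Then $P$ and $Q$ have the same even part $A$, and $D$ is the sum of their odd parts. Therefore
\[
4\Re\big(D(z)\overline{A(z)}\big)=|P(z)|^2-|P(-z)|^2+|Q(z)|^2-|Q(-z)|^2 .
\]
By \eqref{eq:PQ}, and since $P$ and $Q$ are not both constant, the right side is positive for $\Re z>0$ and negative for $\Re z<0$. So all zeros of $D$ are imaginary.

Conversely, suppose that all zeros of $D$ are imaginary. The function $D$ is real and of exponential type, with $D(0)=0$ and $D'(0)=2\pi$. Pairing conjugate zeros in Hadamard's factorisation gives
\[
D(z)=2\pi z\,e^{\gamma z}\prod_{\lambda_n>0}\big(1+z^2/\lambda_n^2\big),\qquad\gamma\in\R .
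\]
It remains to show that $\gamma=0$. If $c=0$, this holds because $D$ has type zero and $|D(t)|\ge2\pi|t|e^{\gamma t}$ on $\R$. If $c>0$, then \eqref{eq:PQ} gives $\log|D(t)|=c|t|+o(|t|)$ as $t\to\pm\infty$. As $D(t)=-e^{2\gamma t}D(-t)$, again $\gamma=0$.
\end{proof}

\begin{theorem}\label{t:sym}
Let $f$ be admissible. If $f$ has either of the symmetries \eqref{eq:sym}, then $\Sigma_+=\Sigma_-$. Whenever $\Sigma_+=\Sigma_-$, the spectrum of $L$ consists of real, algebraically simple eigenvalues $\lambda_n=-\lambda_{-n}$, $n\in\Zz$, determined by
\be\label{eq:quant}
\theta(\lambda_n)=\pi n,\qquad \theta(\lambda):=c\lambda+\sum_{\mu\in\Sigma_+}\arctan\frac\lambda\mu .
\ee
They satisfy $1\le\lambda_1\le\lambda_2-\lambda_1\le\lambda_3-\lambda_2\le\cdots$. If in addition $f$ is Lipschitz and $|f|^{-1/2}$ is integrable, then
\be\label{eq:weyl}
\lambda_n\sim8\pi^2n^2\Big(\int_{-\pi}^\pi|f|^{-1/2}\,dx\Big)^{-2},\qquad n\to+\infty .
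\ee
\end{theorem}

\begin{proof}
Either symmetry pairs each positive hump with a negative hump on which $|f|$ is a reflected or translated copy. Paired humps have the same function \eqref{eq:E}, and so the same spectrum.

If $\Sigma_+=\Sigma_-$, then $P=Q$. The spectrum is real and simple by Theorems~\ref{t:spec} and~\ref{t:crit}. For real $\lambda$ we have $M(-i\lambda)=e^{-2i\theta(\lambda)}$. The function $\theta$ is odd and strictly increasing. It is unbounded, since $c>0$ or $\Sigma_+$ is infinite. This proves \eqref{eq:quant}. The inequalities hold because $\theta$ is concave on $[0,\infty)$ and $\theta'(0)=P'(0)=\pi$. Formula \eqref{eq:weyl} follows from \eqref{eq:quant} and Lemma~\ref{l:weyl}, in which $P=Q$ forces $T_+=T_-$.
\end{proof}

The converse holds under mild assumptions. By piecewise $C^1$ we mean $C^1$ on each of finitely many closed intervals covering a period.

\begin{theorem}\label{t:iso}
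Let $f$ be admissible, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $f$ is continuous and piecewise $C^1$;
\item[\rm(ii)] $f$ is Lipschitz with constant at most $2$;
\item[\rm(iii)] $Z$ has positive measure.
\end{itemize}
Then the spectrum of $L$ is real if and only if $\Sigma_+=\Sigma_-$.
\end{theorem}

\begin{proof}
We must show that if $H=P-Q$ is odd, then $H=0$. Write $H=e^{cz}H_0$, where $H_0$ has exponential type zero.

If $c>0$, then $H_0(t)=-e^{-2ct}H_0(-t)$ decays exponentially as $t\to+\infty$. A non-zero entire function of type zero has indicator identically zero, so $H_0=0$.

Now let $c=0$. Under (ii), Lemma~\ref{l:bdd}(a) gives $|E_I(-t)|\le1$ for all humps and all $t>0$. Under (i) the same bound holds for all but finitely many humps in a period. Indeed, $f'$ vanishes somewhere in each hump contained in one of the $C^1$ pieces, so $|f'|\le2$ on all sufficiently short humps of this kind. For the remaining humps, $E_I(-t)$ is bounded by Lemma~\ref{l:bdd}(b). In both cases $H$ is bounded on $(-\infty,0]$ and, being odd, on $\R$. An entire function of type zero which is bounded on $\R$ is constant, so $H=0$.
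\end{proof}

\begin{remark}
Since $P'(0)-Q'(0)=|\{f>0\}|-|\{f<0\}|$, real spectrum in Theorem~\ref{t:iso} requires these two subsets of $\T$ to have equal measure. For example, $f=\varepsilon(\sin x+\delta)$ gives non-real eigenvalues for every $\varepsilon>0$ and $0<|\delta|\le1$. On the other hand, no symmetry is required. Starting from an odd $f$ with finitely many humps, one can permute the humps and reflect any of them without changing the spectrum of $L$.
\end{remark}

\section{Sharpness of the hypotheses}\label{s:4}

For coefficients with the sign pattern considered in \cite{BLM}, condition (A2) cannot be weakened at all.

\begin{theorem}\label{t:osgood}
Let $f$ be odd and positive a.e.\ on $(0,\pi)$, with $1/f\in L^1_{\rm loc}(0,\pi)$. The spectrum of the operator \eqref{eq:dom} is real if and only if $\int_0^\pi dx/f$ diverges at both ends. If it diverges at exactly one end, the spectrum is $\C$.
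\end{theorem}

\begin{proof}
Divergence at both ends is covered by Theorem~\ref{t:sym}.

Suppose that the integral converges. Then $w=\exp\int_0^x1/f$ is continuous, positive and periodic. For $B=-iL$ we have $wBu=(wfu')'$, so $B$ is symmetric in $L^2(\T,w\,dx)$. If $L$ had real spectrum, $(B-1)^{-1}$ would be bounded, self-adjoint and injective, with spectrum in $\{0,-1\}$. It would then be minus the identity, which is absurd since $\mathcal D\neq L^2(\T)$.

Suppose that the integral diverges only at $\pi$. For every $z$, system \eqref{eq:sys} has a two-dimensional space of solutions on $(-\pi,\pi)$. They are bounded, by \eqref{eq:gron} and its reflection, so $v$ is Lipschitz. With $w$ as above,
\[
v-u=\frac1w\Big(v(0)-u(0)+\int_0^xwv'\Big),\qquad w\to\infty\text{ at }\pm\pi .
\]
Hence $v-u\to0$ at $\pm\pi$, and $u'=(v-u)/f$ is integrable by the computation in \eqref{eq:var}. A non-zero solution satisfying the single condition $v(\pi)=v(-\pi)$ is therefore an eigenfunction. So every $\lambda$ is an eigenvalue.

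Suppose finally that the integral diverges only at $0$. Let $\tilde L$ be the operator with coefficient $-f$. After a translation by $\pi$ it falls under the previous case. For $u\in\mathcal D$ and $y$ in the domain of $\tilde L$, put $h=y-fy'$. Then
\[
\int_\T(v'\bar y+u\bar h')=-\int_\T(v\bar y'+u'\bar h)=-\int_\T(u\bar y)'=0,
\]
that is, $\langle Lu,y\rangle=\langle u,\tilde Ly\rangle$. So the range of $L-\lambda$ is never dense.
\end{proof}

Next we show that Theorem~\ref{t:iso} does not extend to all Lipschitz coefficients, so the condition in Theorem~\ref{t:crit} cannot be replaced by $P=Q$.

We use the following result of P\"oschel and Trubowitz \cite[Chapters 3 and 6]{PT}. Every strictly increasing sequence $(n^2+d_n)_{n\ge1}$ with $(d_n)\in\ell^2$ is the Dirichlet spectrum of $-y''+qy$ on $[0,\pi]$ for a unique real $q\in L^2$ symmetric about $\pi/2$, and the map $(d_n)\mapsto q$ is continuous.

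By a \emph{profile} we mean a Lipschitz function on a compact interval which is positive inside and zero at the ends. Its spectrum is defined by \eqref{eq:hump}.

\begin{lemma}\label{l:inv}
Let $0<\eta<1$, $m_1=\eta$, and $m_n=n^2$ for $n\ge2$. There are $\rho_0,\Lambda>0$ such that every positive sequence with $|\log(\tilde m_n/m_n)|\le\rho_0n^{-4}$ is the spectrum of a profile with Lipschitz constant at most $\Lambda$.
\end{lemma}

\begin{proof}
For small $\rho_0$, the sequence $(\tilde m_n)$ is the Dirichlet spectrum of a potential $q$ close in $L^2$ to the one for $(m_n)$. Let $y_0(\sigma),y_1(\sigma)$ solve $y''=qy$ with
\[
y_0(0)=0,\quad y_0'(0)=1,\qquad y_1(0)=1,\quad y_1(\pi)=0 .
\]
Both are positive on $(0,\pi)$ because $\tilde m_1>0$, and $y_0'y_1-y_0y_1'=1$. Put $g=y_0y_1$, $x=\int_0^\sigma g$ and $f(x)=g(\sigma)^2$. Then $df/dx=2g'(\sigma)$. This is uniformly bounded for small $\rho_0$, since $y_0,y_1\in C^1[0,\pi]$ depend continuously on $q$. As $g'+1=2y_0'y_1$,
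\[
(fu_x+u)_x=u_{\sigma\sigma}+\frac{2y_0'}{y_0}u_\sigma=\frac{y''-qy}{y_0},\qquad\text{where }y=y_0u .
\]
A solution $u$ is bounded exactly when $y(0)=0$, and it vanishes at the exit exactly when $y(\pi)=0$. So the spectrum of $f$ is $(\tilde m_n)$.
\end{proof}

Replacing $f(x)$ by $\ell f(x/\ell)$ preserves the Lipschitz constant and divides the spectrum by $\ell$. We use infinitely many rescaled profiles to make $P$ oscillate with large amplitude on the negative axis. Adding $\delta z$ to $P$ will then move its zeros only slightly.

\begin{theorem}\label{t:counter}
There is an admissible Lipschitz $f$ for which $Q(z)-P(z)=\delta z$ with $\delta>0$. The spectrum of $L$ is then real, although $\Sigma_+\ne\Sigma_-$ and $|\{f>0\}|\neq|\{f<0\}|$.
\end{theorem}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $[1,2]$. With $p\ge4$ and $\eta\in(0,1)$ to be chosen, put $\ell_j=\eta\xi_jj^{-p}$ and
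\[
S(z)=\prod_{n\ge2}\Big(1+\frac z{n^2}\Big),\qquad E(z)=\Big(1+\frac z\eta\Big)S(z),\qquad P(z)=\prod_{j\ge1}E(\ell_jz).
\]
Then $P$ has order $1/2$. Its zeros are $-\mu_{jn}$, where $\mu_{jn}=m_n/\ell_j$ is comparable to $X_{jn}:=n^2j^p$.

\emph{Step 1: $P$ is typically large on the negative axis.} Recall that $S(-s)=\sin(\pi\sqrt s)/(\pi\sqrt s(1-s))$. For $s>0$, with an absolute constant $C$,
\begin{align*}
\log\Ex|1-\xi_1s|^{-1/2}&\le C\min(s,1)-\tfrac12\log^+s,\\
\log\Ex|S(-\xi_1s)|^{-1/2}&\le C\log(1+s).
\end{align*}
Indeed, both left sides are $O(s)$ for $s\le1/4$. For $s\ge1/4$ one uses that $\Ex|\xi_1-1/s|^{-1/2}$ and $\Ex|\sin\pi\sqrt{\xi_1s}|^{-1/2}$ are bounded.

Let $x>0$, $Y=x^{1/p}$ and $s_k=(Y/k)^p$. The Cauchy--Schwarz inequality gives, with $C_0$ absolute,
\[
\log\Ex|E(-\ell_kx)|^{-1/4}\le C_0\min(s_k,1)-\tfrac14\log^+s_k+C_0\log(1+\eta s_k).
\]
Comparison with integrals gives
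\begin{gather*}
\sum_k\min(s_k,1)\le2Y,\qquad\sum_k\log(1+\eta s_k)\le C_p\eta^{1/p}Y,\\
\sum_{k\ne j}\log^+s_k\ge p\,(Y-1-2\log^+Y)\quad\text{for every }j .
\end{gather*}
Fix $p\ge8C_0+12$, and then $\eta$ with $C_0C_p\eta^{1/p}\le1$. From now on constants may depend on $p$ and $\eta$. By independence and Fatou's lemma,
\be\label{eq:mom}
\Ex\prod_{k\ne j}|E(-\ell_kx)|^{-1/4}\le C\exp(-x^{1/p})\qquad(x>0,\ j\ge1).
\ee

\emph{Step 2: separation of the zeros.} Let $0<\rho<\min(\rho_0,1/2)$ and $\rho_{jn}=\rho X_{jn}^{-2}$. Put $x_{jn}^\pm=\mu_{jn}e^{\pm\rho_{jn}}$ and $J_{jn}=[x_{jn}^-,x_{jn}^+]$. Intervals with the same $j$ are disjoint, since $\log(m_{n+1}/m_n)\ge1/n$.

Let $k\ne j$ and $X_{kl}\ge X_{jn}$. The density of $\log\xi_k$ is at most $2$, so $J_{kl}$ meets $J_{jn}$ with probability at most $8\rho_{jn}$. They can meet only if $X_{kl}\le CX_{jn}$, which holds for $O(X_{jn}^{1/2})$ pairs $(k,l)$. So the probability that some two intervals meet is at most $C\rho\sum X_{jn}^{-3/2}$. Fix $\rho$ so that this is less than $1$.

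\emph{Step 3: the perturbation.} Let $x=x_{jn}^\pm$. The formula for $S$ gives
\[
|E(-\ell_jx)|=|E(-m_ne^{\pm\rho_{jn}})|\ge\rho_{jn}/C .
\]
Since $x$ depends only on $\xi_j$, we may condition on $\xi_j$ and apply \eqref{eq:mom}. This gives
\[
\Ex\big(x/|P(-x)|\big)^{1/4}\le CX_{jn}^{3/4}\exp(-X_{jn}^{1/p}/C),
\]
which is summable over $j,n$. We can therefore fix an outcome and a number $\delta>0$ such that the $J_{jn}$ are disjoint and $|P(-x)|>\delta x$ at all their endpoints.

Put $Q(z)=P(z)+\delta z$. On every circle $|z|=x_{jn}^\pm$ we have $|P(z)|\ge|P(-|z|)|>\delta|z|$. By Rouch\'e's theorem, $Q$ has exactly one zero in each annulus $|z|\in J_{jn}$, and no others. This zero is real because $Q$ is real, and negative because $Q>0$ on $[0,\infty)$. Call it $-\tilde\mu_{jn}$. Hadamard's theorem gives $Q(z)=\prod(1+z/\tilde\mu_{jn})$.

\emph{Step 4: the coefficient.} We have $|\log(\tilde\mu_{jn}/\mu_{jn})|\le\rho_0n^{-4}$. By Lemma~\ref{l:inv} and scaling, for each $j$ both $(\mu_{jn})_n$ and $(\tilde\mu_{jn})_n$ are spectra of profiles with Lipschitz constant at most $\Lambda$. By Theorem~\ref{t:hump}(b), the total length of all these profiles is $P'(0)+Q'(0)<\infty$. Place the profiles of the first family end to end, followed by the negatives of those of the second, and extend periodically. The result is Lipschitz and has a countable zero set. Rescaling it to period $2\pi$ only multiplies $z$ by a positive constant in $P$ and $Q$. Theorem~\ref{t:crit} completes the proof.
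\end{proof}

\appendix
\section{Appendix: Estimates for large $z$}\label{s:A}

In both proofs we may take $I=(a,b)$ to be positive. We write $(u,v)$ for the solution in Theorem~\ref{t:hump} with $v(a)=1$.

\begin{lemma}\label{l:bdd}
Let $I$ be a hump on which $f$ is Lipschitz.

{\rm(a)} If $|f'|\le2$ a.e.\ on $I$, then $|E_I(-t)|\le1$ for $t>0$.

{\rm(b)} If $f$ is $C^1$ near each end of $\bar I$, then $E_I(-t)$ is bounded for $t>0$.
\end{lemma}

\begin{proof}
By (A2), $f$ tends to $0$ at both ends. Take $z=-t$ and $N=v^2+tfu^2$. Then
\be\label{eq:N}
N(a)=1,\qquad N(b)=E_I(-t)^2,\qquad N'=t(f'-2)u^2 .
\ee
This proves (a).

For (b), let $\kappa_a,\kappa_b$ be the slopes of $f$ at the ends. Fix disjoint end zones $[a,a']$ and $[b',b]$. Choose them so short that in a zone with end slope $\kappa$ we have $|f'-\kappa|\le1$, and also $|f'|\ge|\kappa|/2$. Below, $t$ is large and constants do not depend on $t$. On $[a',b']$ we have $N'\le CN$, so $N(b')\le CN(a')$. In a zone with $\kappa=0$, $N$ is non-increasing by \eqref{eq:N}.

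In a zone with $\kappa\ne0$, put $\gamma=\kappa/2-1$ and $G=f^{-1/2}(N+\gamma uv)$. From \eqref{eq:sys},
\[
f^{3/2}G'=-\Big(1+\frac{f'-\kappa}2\Big)v^2-\Big(1-\frac{f'-\kappa}2\Big)tfu^2-\gamma\Big(1+\frac{f'}2\Big)uv .
\]
Also $|uv|\le N/(2\sqrt{tf})$. So there is a constant $R\ge1$ such that
\[
G'\le0\quad\text{and}\quad N/2\le f^{1/2}G\le2N\qquad\text{wherever }tf\ge R .
\]
The zone contains exactly one point $x_t$ with $tf(x_t)=R$, at distance $O(1/t)$ from the end. Between $x_t$ and that end we use \eqref{eq:gron}. If $\kappa_a\ne0$, this gives $N(x_t)\le C$, and so
\[
N(a')\le CG(x_t)\le Ct^{1/2}.
\]
If $\kappa_b\ne0$, it gives
\[
N(b)\le CN(x_t)\le Ct^{-1/2}G(b')\le Ct^{-1/2}N(b').
\]
Together these estimates bound $N(b)$, unless $\kappa_a\ne0=\kappa_b$. Since $E_I$ is invariant under reflection, that case reduces to $\kappa_a=0\ne\kappa_b$.
\end{proof}

\begin{lemma}\label{l:weyl}
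Let $f$ be admissible and Lipschitz with $|f|^{-1/2}\in L^1(\T)$, and put $T_\pm=\int_{\{\pm f>0\}}|f|^{-1/2}$. Then, as $t\to+\infty$,
\[
t^{-1/2}\log P(t)\to T_+,\qquad t^{-1/2}\log Q(t)\to T_-,\qquad t^{-1/2}\theta(t)\to T_+/\sqrt2 .
\]
\end{lemma}

\begin{proof}
Here $c=0$. Take $z=t$ and put $y=r\sqrt{tf}$, with $r$ as in \eqref{eq:ric}. Then $y(a)=0$, $0\le y\le\sqrt{tf}$, and
\[
fy'=\sqrt{tf}\,(1-y^2)+\Big(\frac{f'}2-1\Big)y,\qquad t^{-1/2}\log E_I(t)=\int_Iyf^{-1/2}.
\]
Where $y\ge1$ we get $fy'\le y(f'/2-y^2)$. Hence $y^2\le\max(1,\|f'\|_\infty/2)$ on every hump. On compact subintervals of $I$,
\[
(y-1)'=-\sqrt{t/f}\,(1+y)(y-1)+O(1),
\]
so $y\to1$ pointwise. Dominated convergence gives the first two limits.

For $z$ in a compact subset of $\C\setminus(-\infty,0]$ and all $s>0$ we have $|\log(1+sz)|\le C\log(1+s)$. So the functions $t^{-1/2}\log P(tz)$, $t\ge1$, are locally bounded in the slit plane. They converge to $T_+\sqrt z$ for $z>0$, and hence everywhere by Vitali's theorem. Finally, $\theta(t)=\Im\log P(it)$.
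\end{proof}

\section{Appendix: The operator $L$}\label{s:B}

Here $f$ is admissible.

\begin{lemma}\label{l:K}
The map $K$ is a contraction on $C(\T)$, and on $C[\alpha,\beta]$ for $\alpha<\beta$ in $Z$. It maps $H^1(\T)$ bijectively onto $\mathcal D$, with inverse $u\mapsto fu'+u$.
\end{lemma}

\begin{proof}
As $x$ tends to either end of a hump, the probability measure in \eqref{eq:K} concentrates at that end. At the exit this holds because $w\to\infty$. So $g_I=\mathbf 1_I\,(v-Kv)$ is continuous. It is bounded by the oscillation of $v$ on $I$, so the series $v-Kv=\sum_Ig_I$ converges uniformly on a period. Hence $Kv$ is continuous, and clearly $\|Kv\|_\infty\le\|v\|_\infty$.

Let $v\in H^1(\T)$ and $u=Kv$. On a hump, $fu'=v-u=w^{-1}\int_e^xwv'$. Since $(1/w)'=-1/(fw)$, on a positive hump we have
\be\label{eq:var}
\int_a^b|u'|\le\int_a^bw(s)|v'(s)|\int_s^b\frac{dx}{f(x)w(x)}\,ds=\int_a^b|v'| .
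\ee
The same bound holds on negative humps. So $\sum g_I$ converges in $W^{1,1}(\T)$, and $u\in AC(\T)$. Also $fu'+u=v$ a.e., including on $Z$. Thus $u\in\mathcal D$.

Conversely, let $u\in\mathcal D$ and $v=fu'+u$. Then $u-Kv$ vanishes a.e.\ on $Z$. On each hump it is a bounded multiple of $1/w$, and so it is zero. Hence $u=Kv$.
\end{proof}

\begin{lemma}\label{l:res}
If $\lambda$ is not an eigenvalue, then $L-\lambda$ has a compact inverse defined on all of $L^2(\T)$. In particular, if there is such a $\lambda$, then $L$ is closed.
\end{lemma}

\begin{proof}
The embedding $H^1(\T)\subset C(\T)$ is compact, so $K:H^1(\T)\to L^2(\T)$ is compact. Hence $\mathcal T=d/dx-zK:H^1(\T)\to L^2(\T)$ is Fredholm of index zero. We have $(L-\lambda)K=i\mathcal T$. If $\lambda$ is not an eigenvalue, then $\mathcal T$ is injective by Lemma~\ref{l:K}, and so invertible. Therefore $(L-\lambda)^{-1}=-iK\mathcal T^{-1}$, which is compact.
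\end{proof}

\end{document}
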